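\documentclass[aps,pra,10pt,onecolumn,nofootinbib,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}[1]{\operatorname{tr}\left[#1\right]}
\newcommand{\ev}[2]{\langle#1|#2|#1\rangle}
\newenvironment{aside}{\begin{quote}\small}{\end{quote}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Hilbert's projective metric and base norm contraction via a single measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Reeb, Kastoryano and Wolf that a base-preserving map of projective diameter $\Delta$ contracts negativities and base norm distances by the factor $\tanh(\Delta/4)$. One two-outcome measurement turns the claim into an inequality between four numbers, which is settled by $4xy\leq(x+y)^2$. The argument covers all proper cones, non-deterministic operations, and the companion bound with factor $\tanh(\Delta/2)$. It constructs no decomposition of the output and does not use the Birkhoff--Hopf theorem. We also recover the duality between base norms and distinguishability norms, and prove the converse of Birkhoff's theorem for pairs of quantum states by a closed formula. As a by-product we obtain the inequality for the Chernoff bound which the same authors conjectured.
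\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Noise makes quantum states harder to tell apart, and local noise makes them less entangled. Reeb, Kastoryano and Wolf \cite{RKW} showed that one geometric quantity controls both effects: the diameter $\Delta(T)$ of the image of the channel $T$ in \emph{Hilbert's projective metric}. Their contraction theorem, which we take as the main result of \cite{RKW}, holds for general cones and sharpens Ruskai's trace-norm inequality \cite{Ruskai} as well as the monotonicity of negativities \cite{VW}. The purpose of this note is to prove it more simply.

The proof in \cite{RKW} improves a given decomposition of the output into two positive elements. It normalizes the two elements, builds a common lower bound from their two extremal ratios, checks that both remainders lie in the cone, and estimates the resulting rational function. The bound with $\tanh(\Delta/2)$ needs a second, different construction. Gaubert and Qu \cite{GQ} obtain the special case of base norm distances by duality, but they invoke the Birkhoff--Hopf theorem \cite{Birkhoff,Hopf}, which supplies the constant. For probability measures, Cohen and Fausti \cite{CF} derive the underlying bound on total variation from the geometry of Hilbert balls; see also \cite[Sec.~9.4]{Peyre}.

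Here we \emph{measure} the two elements instead of modifying them. A suitable two-outcome measurement preserves the negativity of their difference, and the cross-ratio of the four outcome weights is bounded by the very definition of Hilbert's metric. Both contraction factors can be read off from this one inequality, Eq.~(\ref{key}) below. In quantum language, the results are these:
\begin{itemize}
\item {\bf Contraction of distances and negativities.} A channel $T$ satisfies
\begin{equation}\label{intro}
\|T(\rho_1)-T(\rho_2)\|_1\;\leq\;\|\rho_1-\rho_2\|_1\tanh\frac{\Delta(T)}4
\end{equation}
for all states $\rho_1,\rho_2$, and analogous bounds hold for entanglement measures. Theorem \ref{main} is the general statement. It comprises Propositions 8, 10, 13 and Corollary 9 of \cite{RKW}, with the same hypotheses and constants.
\item {\bf Duality of norms.} The measurement used in the proof also identifies base norms with distinguishability norms (Theorem \ref{duality}, which is Theorem 14 of \cite{RKW}).
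\item {\bf Conversion of pairs of states.} Given compatible supports, one pair of states can be converted probabilistically into another exactly when the Hilbert distance does not grow (Theorem \ref{converse}, which is Theorem 21 of \cite{RKW}). We write down one map which serves all configurations of the supports.
\end{itemize}

The ingredients are old. The measurement is Helstrom's \cite{Helstrom}, and using it to pass to binary distributions is standard, for instance in work on private quantum channels \cite{CHR}. Reduction to $2\times2$ matrices is a familiar route to Birkhoff's theorem \cite{Birkhoff,EN,Krit}. For two normalized elements, our scalar estimate is the classical bound on a difference of probabilities by the coefficient of colligation of Yule \cite{Yule}. What this note adds is that a single such step, carried out without normalizing, proves the whole contraction theorem.

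Section \ref{basic} fixes notation. Section \ref{norms} contains the central estimate, and Section \ref{contraction} deduces the contraction theorem. Sections \ref{dist} and \ref{operational} treat the other two results, and Section \ref{conclusion} concludes. In Appendix \ref{chernoff} we integrate the central estimate to prove a conjecture from \cite{RKW}. Comments on the quantum case are set in small type.

\section{Basic notions}\label{basic}
Let $\cV$ be a finite-dimensional real vector space and $\cC\subset\cV$ a \emph{proper cone}, that is, a closed convex cone which spans $\cV$ and satisfies $\cC\cap(-\cC)=\{0\}$. We write $a\leq b$ for $b-a\in\cC$. The \emph{dual cone} $\cC^*$ consists of the linear functionals that are non-negative on $\cC$. For non-zero $a,b\in\cC$ put
\[
\sup(a/b):=\inf\{\lambda\,|\,a\leq\lambda b\}\in(0,\infty]~,\qquad
\inf(a/b):=\max\{\lambda\,|\,\lambda b\leq a\}=1/\sup(b/a)~.
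\]
\emph{Hilbert's projective metric} is
\[
\h(a,b):=\ln\big[\sup(a/b)\sup(b/a)\big]\in[0,\infty]~,
\]
extended by $\h(0,0):=0$ and $\h(a,0):=\h(0,a):=\infty$. A linear map $T$ is \emph{positive} with respect to proper cones $\cC,\cC'$ if $T(\cC)\subseteq\cC'$. Its \emph{projective diameter} is
\[
\Delta(T):=\sup_{a,b\in\cC\setminus0}\h_{\cC'}\big(T(a),T(b)\big)~.
\]
We set $\tanh\infty:=1$.

The contraction theorem needs only one property of $\h$. If $K:=\exp\h(a,b)$ is finite, then
\begin{equation}\label{cross}
E(b)\,F(a)\;\leq\;K\,E(a)\,F(b)\qquad\text{for all }E,F\in\cC^*~.
\end{equation}
To see this, apply $E$ to $b\leq\sup(b/a)\,a$ and $F$ to $a\leq\sup(a/b)\,b$, and multiply. (For $a=b=0$ both sides vanish.)

\section{Base norms, negativities and one measurement}\label{norms}
Fix a linear functional $e$ which is strictly positive on $\cC\setminus0$. The compact set $\cB:=\{c\in\cC\,|\,e(c)=1\}$ is called a \emph{base} of $\cC$. The \emph{base norm} and the \emph{negativity} of $v\in\cV$ are
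\begin{equation}\label{defs}
\|v\|_\cB:=\min\,e(c_++c_-)~,\qquad\cN_\cB(v):=\min\,e(c_-)~,
\end{equation}
with minima over all decompositions $v=c_+-c_-$, $c_\pm\in\cC$. They are attained by compactness of $\cB$. Since $e(c_++c_-)=e(v)+2e(c_-)$, the same decompositions are optimal for both, and
\begin{equation}\label{normneg}
\|v\|_\cB=e(v)+2\cN_\cB(v)~.
\end{equation}
The negativity vanishes exactly on $\cC$, so $\|c\|_\cB=e(c)$ for $c\in\cC$.

\begin{lemma}[Optimal measurement]\label{measurement}
For every $w\in\cV$ there are $E,F\in\cC^*$ with $E+F=e$ and $E(w)=-\cN_\cB(w)$.
\end{lemma}
\begin{proof}
As in any normed space (Hahn--Banach), there is a linear functional $f$ with $|f(\cdot)|\leq\|\cdot\|_\cB$ and $f(w)=\|w\|_\cB$. On $\cC$ we have $|f|\leq e$, so $E:=(e-f)/2$ and $F:=(e+f)/2$ lie in $\cC^*$. By (\ref{normneg}), $E(w)=-\cN_\cB(w)$.
\end{proof}

\begin{aside}
{\bf The quantum case.} For the cone $\cS_+$ of positive semidefinite matrices, with $e$ the trace, the base norm is the trace-norm. Then $E$ is given by the projector onto the negative eigenspaces of $w$, and $F$ by the complementary projector. For the cone of matrices with positive partial transpose, $\cN_\cB$ is the usual negativity of entanglement, and one takes the partial transposes of the projectors belonging to $w^{T_1}$.
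\end{aside}

The next proposition is the central estimate.

\begin{proposition}[Negativity and base norm vs.\ Hilbert distance]\label{twopoint}
Let $w=a-b$ with $a,b\in\cC$ and $e(w)\geq0$. Then
\begin{equation}\label{quarter}
\cN_\cB(w)\;\leq\;e(b)\tanh\frac{\h(a,b)}4~.
\end{equation}
If moreover $w\notin\cC$, then
\begin{equation}\label{half}
\|w\|_\cB\;\leq\;e(a+b)\tanh\frac{\h(a,b)}2~.
\end{equation}
\end{proposition}
\begin{proof}
For $\h(a,b)=\infty$ both bounds hold by (\ref{defs}), so let $K:=\exp\h(a,b)\in[1,\infty)$. Take $E,F$ from Lemma \ref{measurement} and put
\[
x:=E(a)~,\qquad y:=F(b)~,\qquad n:=-E(w)=\cN_\cB(w)~,\qquad p:=F(w)=n+e(w)\geq n~.
\]
These four numbers are non-negative, and (\ref{cross}) reads
\begin{equation}\label{key}
(x+n)(y+p)\;\leq\;Kxy~.
\end{equation}
With $\lambda:=e(b)=x+y+n$, and using $p\geq n$ and $4xy\leq(x+y)^2$, we get
\[
4n\lambda\;=\;4(x+n)(y+n)-4xy\;\leq\;(K-1)\,4xy\;\leq\;(K-1)(\lambda-n)^2~.
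\]
Adding $(\lambda-n)^2$ and taking roots gives $\lambda+n\leq\sqrt K(\lambda-n)$. So $n\leq\lambda(\sqrt K-1)/(\sqrt K+1)$, which is (\ref{quarter}).

If $w\notin\cC$, then $p\geq n>0$. Hence (\ref{key}) forces $x,y>0$, and therefore $x+n\leq Kx$ and $y+p\leq Ky$. Since $\|w\|_\cB=n+p$ and $\mu:=e(a+b)=2x+2y+n+p$, twice the sum of these inequalities is $\mu+\|w\|_\cB\leq K(\mu-\|w\|_\cB)$. So $\|w\|_\cB\leq\mu(K-1)/(K+1)$, which is (\ref{half}).
\end{proof}

{\bf Remark.} Inequality (\ref{quarter}) is Proposition 7 of \cite{RKW}. In the proof above, $\sup(a/b)$ and $\sup(b/a)$ enter only through their product, and the degenerate pairs, such as $a\propto b$, need no separate treatment.

\section{Contractivity of positive maps}\label{contraction}
In this section $\cC,\cC',\cC_i$ are proper cones in $\cV,\cV',\cV_i$, with bases $\cB,\cB',\cB_i$ defined by functionals $e,e',e_i$. A linear map $T:\cV\to\cV'$ is \emph{base-preserving} if $T(\cB)\subseteq\cB'$. Equivalently, $T$ is positive and $e'\circ T=e$.

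\begin{theorem}[Contraction of negativities and base norms \cite{RKW}]\label{main}
Let $T:\cV\to\cV'$ be linear and base-preserving.
\begin{itemize}
\item[(a)] If $e(v)\geq0$, then
\[
\cN_{\cB'}(T(v))\;\leq\;\cN_\cB(v)\tanh\frac{\Delta(T)}4~.
\]
\item[(b)] If $e(v_1)=e(v_2)$, then
\[
\|T(v_1)-T(v_2)\|_{\cB'}\;\leq\;\|v_1-v_2\|_\cB\tanh\frac{\Delta(T)}4~.
\]
\item[(c)] If $e(v)\geq0$ and $T(v)\notin\cC'$, then
\[
\|T(v)\|_{\cB'}\;\leq\;\|v\|_\cB\tanh\frac{\Delta(T)}2~.
\]
\item[(d)] More generally, let $T_i:\cV\to\cV_i$ be finitely many positive linear maps with $\sum_ie_i(T_i(b))\leq1$ for all $b\in\cB$. Let $v\in\cV$ have $p_i:=e_i(T_i(v))\geq0$ for all $i$, and let $v_i\in\cV_i$ satisfy $T_i(v)=p_iv_i$ whenever $p_i>0$. Then
\[
\sum_ip_i\,\cN_{\cB_i}(v_i)\;\leq\;\cN_\cB(v)\tanh\frac{\max_i\Delta(T_i)}4~.
\]
\end{itemize}
\end{theorem}
\begin{proof}
Let $v=c_+-c_-$ be optimal in (\ref{defs}). For (d), apply (\ref{quarter}) to $a=T_i(c_+)$ and $b=T_i(c_-)$. Either $b=0$, or $e_i(a)\geq e_i(b)>0$ and so $\h(a,b)\leq\Delta(T_i)$. Thus
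\[
\sum_ip_i\,\cN_{\cB_i}(v_i)\;\leq\;\sum_i\cN_{\cB_i}(T_i(v))\;\leq\;\sum_ie_i(T_i(c_-))\tanh\frac{\Delta(T_i)}4~,
\]
and the weights $e_i(T_i(c_-))$ add up to at most $e(c_-)=\cN_\cB(v)$. For a single base-preserving map the second inequality is (a). By (\ref{normneg}), (b) is (a) for $v=v_1-v_2$. Finally, (c) is (\ref{half}) for $a=T(c_+)$ and $b=T(c_-)$, which are non-zero under its hypotheses and satisfy $e'(a+b)=\|v\|_\cB$.
\end{proof}

This completes the proof of the contraction theorem. Its factors cannot be replaced by smaller functions of the diameter \cite[Appendix C]{RKW}.

\begin{aside}
{\bf For quantum channels} and the cone $\cS_+$, part (b) is Eq.~(\ref{intro}). For the cone of separable matrices, or of matrices with positive partial transpose, part (d) bounds the average entanglement left by a protocol of local operations and classical communication whose branches are the $T_i$. Part (c) gives an additive decrease of the logarithmic negativity.
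\end{aside}

\section{Distinguishability norms}\label{dist}
Lemma \ref{measurement} also yields the duality theorem of \cite{RKW}. As Gaubert and Qu point out \cite{GQ}, this is a form of the duality between base norms and order unit norms \cite{Ellis}. We include the argument for completeness and claim no novelty for it.

Let $e\in\cV^*$, and let $M\subset\cV^*$ be a closed convex set of measurement operators with $e-M\subseteq M$. As in \cite{RKW}, we work with sets $M$ that generate a proper cone $\cC_M:=\bigcup_{\lambda\geq0}\lambda M$. Its dual $\cC:=(\cC_M)^*$ is then proper, and $\cC^*=\cC_M$ by the bipolar theorem. Put
\[
\|v\|_{(M)}:=\sup_{G\in M}\,(2G-e)(v)~,\qquad\tilde M:=\cC_M\cap(e-\cC_M)~.
\]

\begin{theorem}[Distinguishability norms vs.\ base norms \cite{RKW}]\label{duality}
The set $\tilde M$ contains $M$ and generates the same cone, $e$ defines a base $\cB$ of $\cC$, and for all $v\in\cV$
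\[
\|v\|_{(M)}\;\leq\;\|v\|_{(\tilde M)}\;=\;\|v\|_\cB~.
\]
Equivalently, $\sup_{G\in M}G(v)\leq\sup_{G\in\tilde M}G(v)=(\|v\|_\cB+e(v))/2$.
\end{theorem}
\begin{proof}
The inclusions $M\subseteq\tilde M\subseteq\cC_M$ give the first claim and the inequality. As $M$ spans $\cV^*$, each $c\in\cC\setminus0$ has $G(c)>0$ for some $G\in M$. Then $e(c)=G(c)+(e-G)(c)>0$, so $e$ defines a base. Every $G\in\tilde M$ has $|2G-e|\leq e$ on $\cC$, whence $(2G-e)(v)\leq\|v\|_\cB$ by (\ref{defs}). Equality holds for the functional $G=F\in\tilde M$ that Lemma \ref{measurement} provides for $w=v$.
\end{proof}

\section{Operational meaning}\label{operational}
We now take the cone $\cS_+$. Call a pair of states $\rho_1',\rho_2'$ \emph{compatible} with $\rho_1,\rho_2$ if $\supp\rho_i\subseteq\supp\rho_j$ implies $\supp\rho_i'\subseteq\supp\rho_j'$ for $i,j\in\{1,2\}$.

The proof of the next theorem in \cite{RKW}, which adapts \cite{KP}, splits into cases by the inclusions between the supports. In the main case it rescales one output, defines a map on the span of the inputs, and extends it. Related constructions appear in \cite{BG,Regula}. Our map is of the same measure-and-prepare type. The simplification is that it treats the two states symmetrically and has explicit weights, so that one formula suffices.

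\begin{theorem}[Conversion of pairs of states \cite{RKW}]\label{converse}
Let the density matrices $\rho_1',\rho_2'\in\cM_{d'}(\mathbb C)$ be compatible with the density matrices $\rho_1,\rho_2\in\cM_d(\mathbb C)$. A completely positive linear map with $T(\rho_i)=p_i\rho_i'$ for some $p_1,p_2>0$ exists if and only if $\h(\rho_1,\rho_2)\geq\h(\rho_1',\rho_2')$.
\end{theorem}
\begin{proof}
Let $\alpha:=\inf(\rho_1/\rho_2)$ and $\beta:=\inf(\rho_2/\rho_1)$, and define $\alpha',\beta'$ likewise. The condition on $\h$ says that $\alpha\beta\leq\alpha'\beta'$. Compatibility says that $\alpha>0$ implies $\alpha'>0$, and $\beta>0$ implies $\beta'>0$.

If $T$ exists, applying it to $\alpha\rho_2\leq\rho_1$ and $\beta\rho_1\leq\rho_2$ gives
\begin{equation}\label{weights}
\alpha p_2\leq\alpha'p_1~,\qquad\beta p_1\leq\beta'p_2~,
\end{equation}
and multiplying these yields $\alpha\beta\leq\alpha'\beta'$.

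Conversely, assume $\alpha\beta\leq\alpha'\beta'$. For
\[
p_1:=\alpha+\beta'~,\qquad p_2:=\beta+\alpha'~,
\]
each inequality in (\ref{weights}) reduces to this assumption. Both weights are positive by compatibility, except possibly when $\alpha=\beta=0$, and then $p_1=p_2=1$ solves (\ref{weights}). If $\rho_1=\rho_2$, then $\rho_1'=\rho_2'$ and $T(X)=\tr{X}\rho_1'$ will do. Otherwise, taking traces shows $\alpha,\beta<1$.

The quadratic forms of $\rho_1$ and $\rho_2$ are diagonal in a common basis, since the matrices commute after an invertible congruence that turns $\rho_1+\rho_2$ into a projector. In this basis $\alpha$ and $\beta$ are the least ratios of corresponding diagonal entries (with non-zero denominator). So suitable multiples $\psi,\phi$ of basis vectors satisfy
\[
\ev\psi{\rho_1}=1~,\quad\ev\psi{\rho_2}=\beta~,\qquad\ev\phi{\rho_1}=\alpha~,\quad\ev\phi{\rho_2}=1~.
\]
Define
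\begin{equation}\label{map}
T(X):=\frac{\ev\psi X\,(p_1\rho_1'-\alpha p_2\rho_2')+\ev\phi X\,(p_2\rho_2'-\beta p_1\rho_1')}{1-\alpha\beta}~.
\end{equation}
The two matrices in parentheses are positive semidefinite by (\ref{weights}), so $T$ is completely positive. Substitution gives $T(\rho_i)=p_i\rho_i'$.
\end{proof}

\section{Conclusion}\label{conclusion}
A negativity is attained by one two-outcome measurement, and Hilbert's projective metric bounds the cross-ratio of every such measurement. These two facts give inequality (\ref{key}), from which all parts of the contraction theorem of \cite{RKW} follow. They also explain its two constants. Keeping both increments $n$ and $p$ in (\ref{key}) lets them share the factor $K$, which leads to $\sqrt K$ and $\tanh(\Delta/4)$. Bounding each increment separately leads to $K$ and $\tanh(\Delta/2)$. The only outside tool is the existence of a norming functional, which for the trace-norm is a difference of two spectral projectors.

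\appendix

\section{Chernoff bound inequality}\label{chernoff}
The Chernoff bound of two states is $\xi:=-\ln Q$, where $Q:=\min_{0\leq s\leq1}\tr{\rho_1^s\rho_2^{1-s}}$. Write $\h:=\h(\rho_1,\rho_2)$ for the cone $\cS_+$. Proposition 20 of \cite{RKW} states $\xi\leq\h/2$, and the remark after it conjectures $\sqrt{1-Q^2}\leq\tanh(\h/4)$. We prove this by integrating (\ref{quarter}). The main text does not depend on this appendix.

We use Lieb's theorem \cite{Lieb}: for $0<s<1$, the function $(A,B)\mapsto\tr{A^sB^{1-s}}$ is jointly concave on pairs of positive semidefinite matrices. The first step of the proof, which prepares the two states from classical distributions, is a reverse test in the sense of Matsumoto \cite{Matsumoto}.

\begin{proposition}[Chernoff bound vs.\ Hilbert's projective metric]
For density matrices $\rho_1,\rho_2$ and $0<s<1$,
\[
-\ln\tr{\rho_1^s\rho_2^{1-s}}\;\leq\;4s(1-s)\ln\cosh\frac\h4~.
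\]
Consequently $\xi\leq\ln\cosh(\h/4)$, which is equivalent to $\sqrt{1-Q^2}\leq\tanh(\h/4)$.
\end{proposition}
\begin{proof}
We may assume $0<\h<\infty$, so that the numbers $\alpha,\beta$ of Section \ref{operational} lie in $(0,1)$. Then $\rho_i=q_i\sigma_1+(1-q_i)\sigma_2$, with the states and weights
\[
\sigma_1:=\frac{\rho_1-\alpha\rho_2}{1-\alpha}~,\qquad\sigma_2:=\frac{\rho_2-\beta\rho_1}{1-\beta}~,\qquad q_1:=\frac{1-\alpha}{1-\alpha\beta}~,\qquad q_2:=\beta q_1~.
\]
Since $1-q_1=\alpha(1-q_2)$, the numbers $t_i:=\ln[q_i/(1-q_i)]$ satisfy $t_1-t_2=-\ln(\alpha\beta)=\h$. Put $g(t):=\ln(1+\exp t)$ and $z:=st_1+(1-s)t_2$. By Lieb's theorem,
\begin{align*}
-\ln\tr{\rho_1^s\rho_2^{1-s}}&\leq-\ln\left[q_1^sq_2^{1-s}+(1-q_1)^s(1-q_2)^{1-s}\right]\\
&=s\,g(t_1)+(1-s)\,g(t_2)-g(z)\\
&=s(1-s)\int_0^{\h}\big[g'(z+(1-s)r)-g'(z-sr)\big]\,{\rm d}r~.
\end{align*}
In the cone $\mathbb R_+^2$, two probability vectors $(g'(t),1-g'(t))$ whose parameters $t$ differ by $r$ have Hilbert distance $r$. The integrand is the negativity of the difference of two such vectors, so by (\ref{quarter}) it is at most $\tanh(r/4)$. The integral is therefore at most $4\ln\cosh(\h/4)$. The bound on $\xi$ follows because $4s(1-s)\leq1$, and because the trace equals $1$ at $s=0,1$ when the supports agree.
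\end{proof}

\end{document}
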